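\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Cexp}{C_{\exp}}

\begin{document}

\title{Convergence of the Poincar\'e and log-Sobolev constants\\ in the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a conjecture of Courtade \cite{Cou20}: along the central limit theorem, the Poincar\'e constant approaches its Gaussian value at rate $1/n$. The best previous rate was $1/\log n$. Our bound is dimension-free with an optimal numerical constant, and we compute the exact coefficient of $1/n$. We also identify the limit of the log-Sobolev constant for several classes of measures, including log-concave ones. This limit need not be the Gaussian value.
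\end{abstract}

\section{Introduction and Main Results}

Let $\nu$ be an isotropic probability measure on $\R^d$, meaning that $\int x\,d\nu=0$ and $\int xx^T d\nu=\Id$. For $n\geq 1$, let $\nu_n$ denote the law of
$$
\frac{X_1+\dots+X_n}{\sqrt n},
$$
where the $X_i$ are independent with law $\nu$. The measures $\nu_n$ converge weakly to the standard Gaussian measure $\gamma$. This paper concerns the behavior of two constants along this sequence.

\begin{definition}
The {\bf Poincar\'e constant} $C_P(\mu)$ and the {\bf log-Sobolev constant} $C_{LS}(\mu)$ of a probability measure $\mu$ on $\R^d$ are the least constants such that
$$
\Var_\mu(f)\leq C_P(\mu)\int|\nabla f|^2d\mu,\qquad \Ent_\mu(f^2)\leq 2C_{LS}(\mu)\int|\nabla f|^2d\mu
$$
for all $f\in C^1(\R^d)$. For a random vector $X$, we write $C_P(X)$ and $C_{LS}(X)$ for the constants of its law.
\end{definition}

Here $\Ent_\mu(h)=\int h\log h\,d\mu-\int h\,d\mu\,\log\int h\,d\mu$, and with this normalization $C_P(\gamma)=C_{LS}(\gamma)=1$. These constants govern concentration of measure and the convergence of diffusions to equilibrium; see \cite{BGL14}. Neither is continuous under weak convergence.

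Linear test functions show that $C_P(\nu)\geq1$. Borovkov and Utev \cite{BU} proved in dimension one that equality characterizes $\gamma$. Chen and Lou \cite{CL90} asked for the limit of $C_P(\nu_n)$, and Utev \cite{Ut92} answered their question without giving a rate. Johnson \cite{Joh04} stated the rate $O(1/n)$ for $d=1$ under a finite Fisher information assumption, but as explained in \cite{Cou20}, his argument gives $O(1/\log n)$. To our knowledge the following is the best result so far, even for $d=1$.

\begin{proposition}\cite{Cou20}\label{prop:known}
The sequence $C_P(\nu_n)$ is non-increasing, and $C_P(\nu_{2^k})-\frac32\leq(\frac34)^k(C_P(\nu)-\frac32)$. If $C_P(\nu)\leq2$, then
$$
C_P(\nu_{2^k})\leq1+\frac{7}{k+7}.
$$
\end{proposition}

The same paper conjectures that the true rate is exponentially faster.

\begin{conjecture}\label{conj}
If $C_P(\nu)<\infty$, then $C_P(\nu_n)=1+O(1/n)$.
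\end{conjecture}

Our first result proves this, and does not need the summands to be isotropic or identically distributed. We write $\lambda_{\min}$ and $\lambda_{\max}$ for the extreme eigenvalues of a symmetric matrix.

\begin{theorem}[Independent sums]\label{thm:main}
Let $X_1,\dots,X_n$ be independent random vectors in $\R^d$ with finite Poincar\'e constants, and let $S=X_1+\dots+X_n$. Then
$$
\lambda_{\max}(\Cov S)\leq C_P(S)\leq\lambda_{\max}(\Cov S)+2\max_{1\leq i\leq n}\Big(C_P(X_i)-\lambda_{\min}(\Cov X_i)\Big).
$$
\end{theorem}

The classical bound is $C_P(S)\leq\sum_iC_P(X_i)$, in which the excess of each summand over its variance accumulates. In Theorem \ref{thm:main} only the largest excess appears. Since $C_P(tX)=t^2C_P(X)$, Conjecture \ref{conj} follows.

\begin{corollary}[Rate of convergence]\label{cor:rate}
For all $n,d\geq1$ and every isotropic $\nu$ on $\R^d$,
$$
C_P(\nu_n)-1\leq\frac{2\,(C_P(\nu)-1)}{n}.
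$$
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} also applies to marginals of product measures. If $\xi\in\R^N$ has independent coordinates with unit variance and Poincar\'e constants at most $C$, and $\Pi$ is an orthogonal projection, then $C_P(\Pi\xi)\leq1+2C\max_i|\Pi e_i|^2$.
\end{remark}

The exact coefficient of $1/n$ depends only on third moments.

\begin{definition}
For $a\in\R^d$, let $T_a:=\int(a\cdot x)\,xx^Td\nu$. The {\bf skewness} of $\nu$ is
$$
\beta(\nu):=\max_{|a|=1}\|T_a\|_{\HS},
$$
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.
\end{definition}

\begin{theorem}[Exact asymptotics]\label{thm:asymp}
If $\nu$ is isotropic and $C_P(\nu)<\infty$, then for all $n\geq 1$,
$$
\left|\sqrt{C_P(\nu_n)-1}-\frac{\beta(\nu)}{\sqrt{2n}}\right|\leq\frac{13\,C_P(\nu)}{n}.
$$
In particular $n(C_P(\nu_n)-1)\to\beta(\nu)^2/2$.
\end{theorem}

So the rate $1/n$ is exact unless all third moments of $\nu$ vanish, in which case it improves to $O(1/n^2)$. Theorem \ref{thm:asymp} also leads to the optimality of our constant (see Appendix \ref{app:two}).

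\begin{proposition}\label{prop:two}
The factor $2$ in Corollary \ref{cor:rate}, and hence in Theorem \ref{thm:main}, cannot be replaced by a smaller constant independent of the dimension.
\end{proposition}

We turn to the log-Sobolev constant. Courtade and Wang \cite{CW25} proved that $C_{LS}(\nu_n)$ is also non-increasing, and raised the following problem.

\begin{question}\label{qu}
If $C_{LS}(\nu)<\infty$, does $C_{LS}(\nu_n)$ converge to the Gaussian value, and at what rate does it converge?
\end{question}

Exponential test functions give an obstruction. Suppose $C_{LS}(\nu)<\infty$, so that $\Lambda(\theta):=\log\int e^{\theta\cdot x}d\nu$ is finite on $\R^d$. Let $D(\cdot|\cdot)$ denote relative entropy.

\begin{definition}
The {\bf tilts} of $\nu$ are the measures $d\nu^\theta:=e^{\theta\cdot x-\Lambda(\theta)}d\nu$, $\theta\in\R^d$. The {\bf exponential constant} of $\nu$ is
$$
\Cexp(\nu):=\sup_{\theta\neq0}\frac{2D(\nu^\theta|\nu)}{|\theta|^2}=\sup_{\theta\neq0}\frac{2(\theta\cdot\nabla\Lambda(\theta)-\Lambda(\theta))}{|\theta|^2}.
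$$
\end{definition}

This is the best constant in the log-Sobolev inequality restricted to the functions $e^{\theta\cdot x/2}$, which are the ones used in Herbst's argument \cite{BGL14}. Passing from $\nu$ to $\nu_n$ replaces $\Lambda(\theta)$ by $n\Lambda(\theta/\sqrt n)$ and leaves $\Cexp$ unchanged. Hence
\begin{equation}\label{eq:lower}
C_{LS}(\nu_n)\geq\Cexp(\nu)\geq 1\qquad\mbox{for all }n.
\end{equation}
For $|a|=1$ we have $2D(\nu^{ta}|\nu)=t^2+\frac23t^3\int(a\cdot x)^3d\nu+O(t^4)$. Thus $\Cexp(\nu)>1$ whenever some third moment is nonzero, and the first part of Question \ref{qu} has a negative answer. This observation is elementary. The substantial point is that \eqref{eq:lower} is asymptotically sharp under a condition on the tilts.

\begin{theorem}[Log-Sobolev constant]\label{thm:lsi}
Let $\nu$ be isotropic with $C_{LS}(\nu)<\infty$. Suppose $L>0$ and $\varepsilon\geq0$ are such that
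\begin{equation}\label{eq:tilt}
\Ent_{\nu^\theta}(u^2)\leq2L\int|\nabla u|^2d\nu^\theta+\frac\varepsilon2|\theta|^2
\end{equation}
for all $\theta\in\R^d$ and all $u\in C^1(\R^d)$ with $\int u^2d\nu^\theta=1$. Then, for all $n\geq1$,
$$
\Cexp(\nu)\leq C_{LS}(\nu_n)\leq\Big(\sqrt{\Cexp(\nu)}+\sqrt\varepsilon\Big)^2+\frac{4L}{n}.
$$
\end{theorem}

\begin{corollary}[Identification of the limit]\label{cor:lsi}
Let $\nu$ be isotropic. Then $C_{LS}(\nu_n)\to\Cexp(\nu)$ in each of the following cases.
\begin{enumerate}[i)]
\item $L:=\sup_\theta C_{LS}(\nu^\theta)<\infty$. In this case $C_{LS}(\nu_n)\leq\Cexp(\nu)+4L/n$.
\item $\nu$ is log-concave and $C_{LS}(\nu)<\infty$. In this case $C_{LS}(\nu_n)\leq\Cexp(\nu)+27\,C_{LS}(\nu)\,n^{-1/3}$.
\item $\nu$ is carried by a bounded connected open set with Lipschitz boundary, on which its density is bounded above and away from zero.
\end{enumerate}
\end{corollary}

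Case $i)$ includes bounded perturbations of uniformly log-concave measures, by the Bakry--\'Emery and Holley--Stroock criteria \cite{BGL14}. It also includes the measures $\mu*N(0,t\Id)$ with $\mu$ compactly supported. Indeed, their tilts are translates of $\mu^\theta*N(0,t\Id)$, whose log-Sobolev constants are bounded in terms of $t$ and the radius of the support \cite{CCN21}. In all three cases, the limit is the Gaussian value exactly when $D(\nu^\theta|\nu)\leq|\theta|^2/2$ for every $\theta$.

One may also write $\Cexp=\sup2\Lambda^*/|\nabla\Lambda^*|^2$, where $\Lambda^*$ is the Legendre transform of $\Lambda$. In this form Corollary \ref{cor:lsi} resembles the theorem of Chewi and Stromme \cite{CS24} on the low-temperature limit of the log-Sobolev constant for a fixed potential.

The next statement, proved in Appendix \ref{app:lsi}, shows that the rate in case $i)$ is optimal and that some assumption beyond $C_{LS}(\nu)<\infty$ is needed.

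\begin{proposition}\label{prop:examples}
\begin{enumerate}[i)]
\item There are $c>0$ and an isotropic $\nu$ on $\R$ with $\sup_\theta C_{LS}(\nu^\theta)<\infty$ and $\Cexp(\nu)>1$, such that $C_{LS}(\nu_n)\geq\Cexp(\nu)+c/n$ for all $n$.
\item There is an isotropic $\nu$ on $\R$ with $C_{LS}(\nu)<\infty$ and $\inf_nC_{LS}(\nu_n)>\Cexp(\nu)$.
\end{enumerate}
\end{proposition}

We do not have a formula for the limit of $C_{LS}(\nu_n)$ that covers examples like the second one, and we do not claim that the rate $n^{-1/3}$ is optimal.

\section{Proofs of Main Results}

\subsection{Notation}

For a random scalar or vector $G$, we set $\|G\|:=(\E|G|^2)^{1/2}$. We write $[n]=\{1,\dots,n\}$, and $\nabla_i$ for the gradient in the $i$th variable $x_i\in\R^d$. If $d\rho=u^2d\mu$ is a probability measure, its relative Fisher information is $I(\rho|\mu):=4\int|\nabla u|^2d\mu$. The log-Sobolev inequality then reads $2D(\rho|\mu)\leq C_{LS}(\mu)I(\rho|\mu)$.

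By truncation and Fatou's lemma, it suffices to verify the Poincar\'e inequality, the log-Sobolev inequality or \eqref{eq:tilt} on compactly supported $C^1$ functions. A measure with finite Poincar\'e constant has finite fourth moments, as one sees by testing with $x_i$ and then with $x_ix_j$.

\subsection{Remarks on the general approach}

Our starting point is the idea behind the work of Courtade and Fathi on the Poincar\'e--Korn inequality \cite{CF24}. A function that nearly saturates a quadratic inequality nearly solves its Euler--Lagrange equation. Applied to the Gaussian extremizers, this gives an approximate Stein identity. For the Poincar\'e inequality, the idea appears in \cite{Ut89,CFP19,Cou20}. In \cite{CF24} the identity turns a bound on the constant into a bound on the distance to $\gamma$. Here we apply it to each summand, and use it to bound the constant of the sum.

In Subsection \ref{sec:stein} we prove the identity, and deduce a Poincar\'e inequality that charges the mean and the fluctuation of $\nabla f$ separately. The mean costs essentially the covariance, while the fluctuation costs much more. For a function of a sum, the same gradient serves every summand, and its fluctuation is divided among them, so the larger cost is paid only once. Subsection \ref{sec:sums} makes this precise with the Hoeffding decomposition \cite{Hoe48,ES81}. The variance bounds used in \cite{Cou20} are closely related to this decomposition. Subsection \ref{sec:second} carries the argument to second order, and Subsection \ref{sec:entropy} adapts it to entropy, with exponentials in place of linear functions.

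\subsection{An approximate Stein identity}\label{sec:stein}

In this subsection $X$ is a centered random vector with covariance $\Sigma\geq\lambda\Id$, where $\lambda\geq0$. We assume
$$
C_P(X)\leq C:=\lambda+\delta\qquad\mbox{for some }\delta>0.
$$
Test functions are $C^1$, with gradient square-integrable under the law of $X$.

\begin{lemma}[Approximate Stein Identity]\label{lem:stein}
For every $a\in\R^d$ and every test function $\psi$,
$$
\Big(\E[(a\cdot X)\psi(X)]-C\,\E[a\cdot\nabla\psi(X)]\Big)^2\leq\Big(C|a|^2-a\cdot\Sigma a\Big)\Big(C\,\E|\nabla\psi(X)|^2-\Var\psi(X)\Big).
$$
\end{lemma}

\begin{proof}
By the Poincar\'e inequality, the symmetric bilinear form
$$
(\phi,\psi)\mapsto C\,\E[\nabla\phi(X)\cdot\nabla\psi(X)]-\Cov(\phi(X),\psi(X))
$$
is positive semidefinite. Apply the Cauchy--Schwarz inequality for this form with $\phi(x)=a\cdot x$.
\end{proof}

The corresponding estimate in \cite[Lemma 2]{CF24} has the full energy of the test function in the last factor. We keep its deficit instead, and use this in the next proof.

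\begin{lemma}\label{lem:split}
Let $\phi$ be a test function, and set $a:=\E\nabla\phi(X)$ and $V:=\E|\nabla\phi(X)-a|^2$. For every $\eta>0$,
$$
\Var\phi(X)\leq(1+\eta)\,a\cdot\Sigma a+\Big(\delta+\max\{\lambda,\delta/\eta\}\Big)V.
$$
\end{lemma}

\begin{proof}
Let $\psi(x):=\phi(x)-a\cdot x$, so that $\E\nabla\psi(X)=0$ and $\E|\nabla\psi(X)|^2=V$. Put
$$
u:=a\cdot\Sigma a,\qquad c:=\E[(a\cdot X)\psi(X)],\qquad w:=\Var\psi(X).
$$
Then $\Var\phi(X)=u+2c+w$ and $w\leq CV$. If $u=0$, then $c=0$ and the claim follows.

Otherwise, let $q:=c^2/u$. The Cauchy--Schwarz inequality gives $q\leq w$. Since $\lambda|a|^2\leq u$, we have $\lambda(C|a|^2-u)\leq\delta u$. Lemma \ref{lem:stein} therefore gives $\lambda c^2\leq\delta u(CV-w)$, that is,
\begin{equation}\label{eq:qw}
\lambda q+\delta w\leq\delta CV.
\end{equation}
Together with $q\leq w$, this implies $q\leq\delta V$. Using $2c\leq\eta u+q/\eta$ and then \eqref{eq:qw}, we obtain
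$$
\Var\phi(X)\leq(1+\eta)u+q\Big(\frac1\eta-\frac\lambda\delta\Big)+CV\leq(1+\eta)u+\Big(\Big(\frac\delta\eta-\lambda\Big)_++C\Big)V.
$$
The last coefficient equals $\delta+\max\{\lambda,\delta/\eta\}$.
\end{proof}

\subsection{Implementation for independent sums}\label{sec:sums}

Let $X_1,\dots,X_n$ be independent, and let $\Phi$ be a bounded continuous function on $(\R^d)^n$, scalar or vector-valued. For $B\subset[n]$, let $E_B\Phi$ be the function obtained by integrating each variable $x_j$, $j\notin B$, against the law of $X_j$. The Hoeffding components of $\Phi$ are
$$
\Phi_A:=\sum_{B\subset A}(-1)^{|A\setminus B|}E_B\Phi,\qquad A\subset[n].
$$
They sum to $\Phi$. The component $\Phi_A$ depends only on $(x_i)_{i\in A}$ and has mean zero in each of these variables. Consequently, distinct components are orthogonal when evaluated at $(X_1,\dots,X_n)$.

Fix $f\in C^1_c(\R^d)$, and define
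$$
F(x_1,\dots,x_n):=f(x_1+\dots+x_n),\qquad g(x_1,\dots,x_n):=\nabla f(x_1+\dots+x_n).
$$
Then
\begin{equation}\label{eq:parseval}
\Var f(S)=\sum_{A\neq\emptyset}\|F_A\|^2,\qquad\E|\nabla f(S)|^2=\sum_{A}\|g_A\|^2.
\end{equation}
The two decompositions are linked by the identity
\begin{equation}\label{eq:link}
\nabla_iF_A=g_{A\setminus\{i\}}+g_A,\qquad i\in A.
\end{equation}
Indeed, $\nabla_iE_BF$ equals $E_Bg$ if $i\in B$, and vanishes otherwise. Hence $\nabla_iF_A$ is the part of the sum defining $g_A$ that runs over the sets $B\ni i$. The remaining part of that sum is $-g_{A\setminus\{i\}}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound follows from linear test functions. For the upper bound, we may center the $X_i$. Set $\Sigma_i:=\Cov X_i$, $\lambda_i:=\lambda_{\min}(\Sigma_i)$ and $s:=\lambda_{\max}(\sum_i\Sigma_i)$. We may assume $s>0$, since otherwise $S$ is constant. Take any $\delta>\max_i(C_P(X_i)-\lambda_i)$, and put
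$$
\eta:=\frac{2\delta}{s},\qquad K_i:=\delta+\max\{\lambda_i,s/2\}.
$$

Let $i\in A$, and view $F_A$ as a function of $x_i$ with the other variables frozen. It has mean zero. By \eqref{eq:link}, its gradient has mean $g_{A\setminus\{i\}}$ and fluctuation $g_A$. Applying Lemma \ref{lem:split} and integrating over the other variables gives
$$
\|F_A\|^2\leq(1+\eta)\,\E\big[g_{A\setminus\{i\}}\cdot\Sigma_i\,g_{A\setminus\{i\}}\big]+K_i\|g_A\|^2.
$$
We average this over $i\in A$ and sum over $A\neq\emptyset$. Collecting the terms that involve a given $g_B$, we find $\Var f(S)\leq\sum_Bm_B\|g_B\|^2$, where $m_\emptyset=(1+\eta)s=s+2\delta$ and
$$
m_B=\frac{1+\eta}{|B|+1}\,\lambda_{\max}\Big(\sum_{i\notin B}\Sigma_i\Big)+\frac1{|B|}\sum_{i\in B}K_i,\qquad B\neq\emptyset.
$$
For $B\neq\emptyset$, let $\ell:=\max_{i\in B}\lambda_i\in[0,s]$. Then $\sum_{i\notin B}\Sigma_i\leq(s-\ell)\Id$, and $K_i\leq\delta+(s+\ell)/2$ for $i\in B$. Therefore
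$$
m_B\leq\frac{s-\ell}{2}+\frac{\eta s}{2}+\delta+\frac{s+\ell}{2}=s+2\delta.
$$
By \eqref{eq:parseval}, $C_P(S)\leq s+2\delta$. Taking the infimum over $\delta$ completes the proof.
\end{proof}

\subsection{The second-order term}\label{sec:second}

Now let the $X_i$ be i.i.d.\ with isotropic law $\nu$, and abbreviate $C:=C_P(\nu)\geq1$ and $\beta:=\beta(\nu)$. For $|a|=1$, the Cauchy--Schwarz and Poincar\'e inequalities give
$$
\|T_a\|_{\HS}^2=\Cov(a\cdot X_1,\,X_1\cdot T_aX_1)\leq2\sqrt C\,\|T_a\|_{\HS}.
$$
Hence $\beta\leq2\sqrt C$.

We keep the notation $f,F,g$. For $i\in A$, the function $x_i\mapsto F_A-x_i\cdot g_{A\setminus\{i\}}$ has mean zero, and its gradient is $g_A$ by \eqref{eq:link}. The Poincar\'e inequality yields
\begin{equation}\label{eq:remainder}
\|F_A-X_i\cdot g_{A\setminus\{i\}}\|\leq\sqrt C\,\|g_A\|.
\end{equation}
Since the summands have the same law, $g_{\{i\}}=h(x_i)$ for a single centered vector field $h$. The next lemma shows that $h$ is nearly the gradient of a quadratic form. Its proof compares \eqref{eq:remainder} with the same estimate with the variables exchanged, much as \cite{CF24} compares a matrix-valued test function with its transpose.

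\begin{lemma}\label{lem:linear}
If $n\geq 2$, there is a symmetric matrix $H$ such that
$$
\|H\|_{\HS}\leq\|h(X_1)\|,\qquad\|h(X_1)-HX_1\|\leq\sqrt{2C}\,\|g_{\{1,2\}}\|.
$$
\end{lemma}

\begin{proof}
Use \eqref{eq:remainder} for $A=\{1,2\}$, once with $i=1$ and once with $i=2$. The triangle inequality gives
$$
\|X_1\cdot h(X_2)-X_2\cdot h(X_1)\|\leq2\sqrt C\,\|g_{\{1,2\}}\|.
$$
Write $h(x)=Jx+r(x)$ with $J:=\E[h(X_1)X_1^T]$. The coordinates of $r$ are orthogonal in $L^2(\nu)$ to linear functions, and $\|J\|_{\HS}\leq\|h(X_1)\|$. We have
$$
X_1\cdot h(X_2)-X_2\cdot h(X_1)=X_1\cdot(J-J^T)X_2+X_1\cdot r(X_2)-X_2\cdot r(X_1),
$$
and the three terms on the right are pairwise orthogonal. Hence
$$
\|J-J^T\|_{\HS}^2+2\|r(X_1)\|^2\leq4C\|g_{\{1,2\}}\|^2.
$$
Take $H:=(J+J^T)/2$. Then $\|H\|_{\HS}\leq\|J\|_{\HS}$, and
$$
\|h(X_1)-HX_1\|^2=\tfrac14\|J-J^T\|_{\HS}^2+\|r(X_1)\|^2\leq2C\|g_{\{1,2\}}\|^2.\qedhere
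$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
\emph{Upper bound.} If $n<64C$, Corollary \ref{cor:rate} gives $\sqrt{C_P(\nu_n)-1}\leq\sqrt{2C/n}\leq12C/n$. So assume $n\geq64C$. Put $a:=g_\emptyset$ and $V:=\sum_{B\neq\emptyset}\|g_B\|^2$, so that $\E|\nabla f(S)|^2=|a|^2+V$. By symmetry, $n\|h(X_1)\|^2\leq V$ and $\binom n2\|g_{\{1,2\}}\|^2\leq V$. The latter implies $n\|g_{\{1,2\}}\|\leq2\sqrt V$.

By \eqref{eq:remainder} and isotropy, $\|F_A\|\leq\|g_{A\setminus\{i\}}\|+\sqrt C\|g_A\|$ for each $i\in A$. Averaging the squares over $i\in A$ and using Minkowski's inequality, we get
\begin{equation}\label{eq:high}
\Big(\sum_{|A|\geq2}\|F_A\|^2\Big)^{1/2}\leq\Big(\sum_{B\neq\emptyset}\frac{n-|B|}{|B|+1}\|g_B\|^2\Big)^{1/2}+\sqrt{CV}\leq\Big(\sqrt{n/2}+\sqrt C\Big)\sqrt V.
\end{equation}

For the components with $|A|=1$, write $F_{\{1\}}=a\cdot x_1+\psi(x_1)$, where $\psi$ is centered and $\nabla\psi=h$. With $H$ as in Lemma \ref{lem:linear}, the function $\chi(x):=\psi(x)-\frac12x\cdot Hx$ satisfies $\Var\chi(X_1)\leq2C^2\|g_{\{1,2\}}\|^2$. Therefore
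$$
\E[(a\cdot X_1)\psi(X_1)]=\tfrac12\operatorname{Tr}(T_aH)+\E[(a\cdot X_1)\chi(X_1)]\leq|a|\Big(\frac\beta2\|h(X_1)\|+\sqrt2\,C\|g_{\{1,2\}}\|\Big).
$$
Also $n\Var\psi(X_1)\leq CV$. It follows that
$$
n\|F_{\{1\}}\|^2\leq n|a|^2+b|a|\sqrt V+CV,\qquad b:=\beta\sqrt n+6C.
$$

Set $\eta:=4\sqrt{C/n}\leq1/2$, and note that $\sqrt{2nC}+2C\leq n\eta/2$. Adding the square of \eqref{eq:high} to the last display gives
$$
\Var f(S)\leq n|a|^2+b|a|\sqrt V+\frac n2(1+\eta)V\leq\Big(n+\frac{b^2}{2n(1-\eta)}\Big)|a|^2+nV.
$$
Since $C_P(\nu_n)=C_P(S)/n$ and $(1-\eta)^{-1/2}\leq1+\eta$, we conclude that
$$
\sqrt{C_P(\nu_n)-1}\leq\frac{(1+\eta)\,b}{\sqrt2\,n}\leq\frac{\beta}{\sqrt{2n}}+\frac{8C+9C}{\sqrt2\,n}\leq\frac{\beta}{\sqrt{2n}}+\frac{13C}{n}.
$$

\emph{Lower bound.} Choose a unit vector $a$ such that $T:=T_a$ has $\|T\|_{\HS}=\beta$. Let $W:=S/\sqrt n$ and
$$
\phi(x):=a\cdot x+\frac{x\cdot Tx}{2\sqrt n}.
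$$
Then $\E|\nabla\phi(W)|^2=1+\beta^2/n$ and $\Cov(a\cdot W,\,W\cdot TW)=\beta^2/\sqrt n$. The variables $X_i\cdot TX_j$, $i<j$, have variance $\beta^2$. They are uncorrelated with each other and with the diagonal terms, so $\Var(W\cdot TW)\geq2(1-1/n)\beta^2$. Hence
$$
\Var\phi(W)\geq1+\frac{\beta^2}{n}+\Big(1-\frac1n\Big)\frac{\beta^2}{2n},
$$
which gives
$$
C_P(\nu_n)-1\geq\frac{\beta^2}{2n}(1-t),\qquad t:=\frac{1+\beta^2}{n+\beta^2}\leq\min\Big\{1,\frac{5C}{n}\Big\}.
$$
Using $\sqrt{1-t}\geq1-\sqrt t$ and $\beta\leq2\sqrt C$, we obtain $\sqrt{C_P(\nu_n)-1}\geq\beta/\sqrt{2n}-\sqrt{10}\,C/n$.
\end{proof}

\subsection{The entropic version}\label{sec:entropy}

Abbreviate $\Cexp:=\Cexp(\nu)$. The following triangle inequality separates the exponential part of a density from the rest, as Lemma \ref{lem:split} did with the linear part of a function. It is a variant of Herbst's argument.

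\begin{lemma}\label{lem:triangle}
If $\rho$ is a probability measure with bounded density with respect to $\nu$, then for all $\theta\in\R^d$,
$$
\sqrt{2D(\rho|\nu)}\leq\sqrt{\Cexp}\,|\theta|+\sqrt{2D(\rho|\nu^\theta)}.
$$
\end{lemma}

\begin{proof}
Let $m$ be the mean of $\rho$. For every $t$, we have $D(\rho|\nu^{t\theta})=D(\rho|\nu)-t\,\theta\cdot m+\Lambda(t\theta)$. Fix $t>1$. The left side is nonnegative, and eliminating $\theta\cdot m$ by means of the identity for $t=1$ gives
$$
(t-1)D(\rho|\nu)\leq tD(\rho|\nu^\theta)+\Lambda(t\theta)-t\Lambda(\theta).
$$
On the other hand,
$$
\frac{\Lambda(t\theta)}{t}-\Lambda(\theta)=\int_1^t\frac{D(\nu^{s\theta}|\nu)}{s^2}\,ds\leq\frac{t-1}{2}\,\Cexp|\theta|^2.
$$
Thus $2D(\rho|\nu)\leq\frac{t}{t-1}\,2D(\rho|\nu^\theta)+t\,\Cexp|\theta|^2$. Optimize over $t>1$.
\end{proof}

In place of the Hoeffding decomposition we use the chain rule for entropy, along with a martingale that is a discrete analogue of the F\"ollmer drift (see \cite{Leh13}).

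\begin{proof}[Proof of Theorem \ref{thm:lsi}]
The lower bound is \eqref{eq:lower}. Put $K:=(\sqrt{\Cexp}+\sqrt\varepsilon)^2$. Consider a probability measure $d\rho=h\,d\nu$, where $h$ is $C^1$, bounded above and away from zero, and has bounded gradient. Let
$$
\theta:=\int\nabla\log h\,d\rho,\qquad v:=\int|\nabla\log h-\theta|^2d\rho=I(\rho|\nu^\theta).
$$
By \eqref{eq:tilt}, $2D(\rho|\nu^\theta)\leq Lv+\varepsilon|\theta|^2$. Lemma \ref{lem:triangle} and the Cauchy--Schwarz inequality then give, for every $b>0$,
\begin{equation}\label{eq:onestep}
2D(\rho|\nu)\leq\Big(\sqrt K|\theta|+\sqrt{Lv}\Big)^2\leq\Big(K+\frac Lb\Big)\big(|\theta|^2+bv\big).
\end{equation}

Write $S_k:=X_1+\dots+X_k$. Let $f$ have the same regularity as $h$, with $\E f(S_n)=1$. We will show that
\begin{equation}\label{eq:goal}
2\,\E[f(S_n)\log f(S_n)]\leq(nK+4L)\,\E\frac{|\nabla f(S_n)|^2}{f(S_n)}.
\end{equation}
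Taking $f$ proportional to $u^2+t$ with $u\in C_c^1$ and $t\downarrow0$, this gives $C_{LS}(S_n)\leq nK+4L$, which is the theorem.

Let $Q$ be the probability measure with density $f(S_n)$ with respect to the law of $(X_1,\dots,X_n)$, and set $f_k(x):=\E f(x+S_{n-k})$. Under $Q$, the conditional law of $X_k$ given $X_1,\dots,X_{k-1}$ is
$$
d\rho_k(x)=\frac{f_k(S_{k-1}+x)}{f_{k-1}(S_{k-1})}\,d\nu(x).
$$
Define $M_k:=\nabla\log f_k(S_k)$. Since $\int\nabla f_k(\cdot+x)\,d\nu(x)=\nabla f_{k-1}$, the sequence $(M_k)_{0\leq k\leq n}$ is a $Q$-martingale. Put
$$
I_k:=\E_Q|M_k|^2,\qquad v_k:=\E_Q|M_k-M_{k-1}|^2=I_k-I_{k-1},\qquad d_k:=\E_QD(\rho_k|\nu).
$$
The expectation on the left of \eqref{eq:goal} is $\sum_kd_k$, by the chain rule, and the one on the right is $I_n$. For $\rho=\rho_k$, the vector $\theta$ in \eqref{eq:onestep} is $M_{k-1}$, and $v$ is the conditional variance of $M_k$. Hence, for any $b_k>0$,
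\begin{equation}\label{eq:dk}
2d_k\leq\Big(K+\frac L{b_k}\Big)(I_{k-1}+b_kv_k).
\end{equation}

Next, $d_k\leq d_{k+1}$; this is a form of Han's inequality \cite{Han78}. Indeed, $Q$ is exchangeable, so $\rho_k$ is also the conditional law of $X_{k+1}$ given $X_1,\dots,X_{k-1}$. It is therefore the average of $\rho_{k+1}$ over $X_k$, and $D(\cdot|\nu)$ is convex.

Let $W_k:=k^2/n$ and $w_k:=W_k-W_{k-1}=(2k-1)/n$. The weights $w_1,\dots,w_n$ are increasing with average $1$, so Chebyshev's sum inequality gives $\sum_kd_k\leq\sum_kw_kd_k$. Take $b_k=W_k/w_k$ in \eqref{eq:dk}. Since $w_k^2/W_k\leq4/n$ and $w_k\leq4k/n$, we get
\begin{align*}
2w_kd_k&\leq K\big(w_kI_{k-1}+W_kv_k\big)+L\Big(\frac{w_k^2}{W_k}I_{k-1}+w_kv_k\Big)\\
&\leq K\big(W_kI_k-W_{k-1}I_{k-1}\big)+\frac{4L}{n}\big(kI_k-(k-1)I_{k-1}\big).
\end{align*}
Both terms telescope, and summing over $k$ proves \eqref{eq:goal}.
\end{proof}

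\begin{proof}[Proof of Corollary \ref{cor:lsi}]
Case $i)$ is Theorem \ref{thm:lsi} with $\varepsilon=0$. For the other cases, let $d\rho=u^2d\nu^\theta$ be a probability measure with $u\in C_c^1$, and write $J:=I(\rho|\nu^\theta)$. Then $\sqrt{I(\rho|\nu)}\leq\sqrt J+|\theta|$, and \eqref{eq:tilt} reads $2D(\rho|\nu^\theta)\leq LJ+\varepsilon|\theta|^2$.

\vskip1ex

\noindent$ii)$ Let $C:=C_{LS}(\nu)$, and let $\mathcal W_2$ denote the quadratic Wasserstein distance. We use two results of Otto and Villani \cite{OV00} (see \cite{BGL01,AGS08} for nonsmooth potentials). First, the log-Sobolev inequality implies $\mathcal W_2(\cdot,\nu)^2\leq2C\,D(\cdot|\nu)\leq C^2I(\cdot|\nu)$. Second, $D(\rho|\mu)\leq\mathcal W_2(\rho,\mu)\sqrt{I(\rho|\mu)}$ whenever $\mu$ is log-concave.

Applying the first to $\rho$ and to $\nu^\theta$ gives $\mathcal W_2(\rho,\nu^\theta)\leq C(\sqrt J+2|\theta|)$. Applying the second to $\mu=\nu^\theta$ then gives, for every $\varepsilon>0$,
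$$
2D(\rho|\nu^\theta)\leq2CJ+4C|\theta|\sqrt J\leq\Big(2C+\frac{4C^2}{\varepsilon}\Big)J+\varepsilon|\theta|^2.
$$
Choose $\varepsilon=Cn^{-2/3}$. Since $\Cexp\leq C$, Theorem \ref{thm:lsi} bounds $C_{LS}(\nu_n)-\Cexp$ by $3Cn^{-1/3}+8C/n+16Cn^{-1/3}$.

\vskip1ex

\noindent$iii)$ On such a domain, the Sobolev and Poincar\'e inequalities hold, and therefore $C_{LS}(\nu)<\infty$ \cite{BGL14}. The Sobolev and Jensen inequalities also give $D(\rho|\nu)\leq c_1\log(c_2(1+I(\rho|\nu)))$, with constants depending only on $\nu$. So for each $\eta>0$ there is $K_\eta$ such that $2D(\rho|\nu)\leq\eta I(\rho|\nu)+K_\eta$. If $\nu$ is supported in the ball of radius $R$, then $|\log(d\nu^\theta/d\nu)|\leq2R|\theta|$, and
$$
2D(\rho|\nu^\theta)\leq2\eta J+2\eta|\theta|^2+K_\eta+4R|\theta|.
$$
For $|\theta|$ larger than some $r_\eta$, this is at most $2\eta J+3\eta|\theta|^2$. For $|\theta|\leq r_\eta$, the Holley--Stroock criterion gives $C_{LS}(\nu^\theta)\leq e^{2Rr_\eta}C_{LS}(\nu)$. Thus \eqref{eq:tilt} holds with $\varepsilon=3\eta$ and a finite $L$. In Theorem \ref{thm:lsi}, let $n\to\infty$ and then $\eta\to0$.
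\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:two}}\label{app:two}

Let $m\geq4$ be even, let $Z$ be standard Gaussian in $\R^m$, and let $\nu$ be the law in $\R^{m+1}$ of
$$
X:=(Z,Y),\qquad Y:=\frac{|Z|^2-m}{\sqrt{2m}}.
$$
This measure is isotropic. Since $\E[YZZ^T]=\sqrt{2/m}\,\Id$, we have $\beta(\nu)^2\geq2$. We claim that
\begin{equation}\label{eq:paraboloid}
C_P(\nu)\leq\frac32+\frac{12}{m}.
\end{equation}
Granting this, Theorem \ref{thm:asymp} gives
$$
\lim_{n\to\infty}\frac{n(C_P(\nu_n)-1)}{C_P(\nu)-1}\geq\frac{1}{1/2+12/m},
$$
and the right side tends to $2$ as $m\to\infty$.

To prove \eqref{eq:paraboloid}, write $Z=R\omega$, with $R=|Z|$ and $\omega$ uniform on the unit sphere and independent of $R$. Radial functions of $Z$ are orthogonal to linear ones, so the Hermite expansion gives $C_P(R)\leq1/2$. The variable $Y$ is a standardized sum of $m/2$ exponential variables. An exponential variable of unit variance has Poincar\'e constant $4$ \cite[Section 4.4.1]{BGL14}, so Corollary \ref{cor:rate} gives $C_P(Y)\leq1+12/m$.

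Let $f\in C_c^1(\R^{m+1})$, and decompose $\nabla f(X)=(p\,\omega+\tau,\,q)$ with $p,q\in\R$ and $\tau\perp\omega$. The spherical gradient of $\E[f(X)|\omega]$ is $\E[R\tau|\omega]$, whose squared length is at most $m\,\E[|\tau|^2\,|\,\omega]$. The sphere has spectral gap $m-1$, so
$$
\Var\big(\E[f(X)|\omega]\big)\leq\frac{m}{m-1}\,\E|\tau|^2\leq\frac32\,\E|\tau|^2.
$$
For fixed $\omega$, the variable $Y$ is an increasing function of $R$, and $df=p\,dR+q\,dY$. Hence $f(X)$ is the sum of a function of $R$ with derivative $p$ and a function of $Y$ with derivative $q$. The triangle and Cauchy--Schwarz inequalities give
$$
\Var(f(X)|\omega)\leq\big(C_P(R)+C_P(Y)\big)\,\E[p^2+q^2\,|\,\omega].
$$
Taking expectations and adding the two bounds proves \eqref{eq:paraboloid}.

\section{Proof of Proposition \ref{prop:examples}}\label{app:lsi}

The quantities $\Var$, $\Cexp$ and $C_{LS}$ are translation invariant and scale in the same way. We may therefore work with measures that are not standardized. As before, $S_n$ is the sum of $n$ independent samples from $\nu$.

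\vskip1ex

\noindent$i)$ Let $\nu$ be the convolution of a Bernoulli law of parameter $p\in(0,1/2)$ with $N(0,1)$. As noted after Corollary \ref{cor:lsi}, its tilts have uniformly bounded log-Sobolev constants. With $p_t:=pe^t/(1-p+pe^t)$, we have $\Lambda''(t)=1+p_t(1-p_t)$ and
$$
\Phi(\theta):=\frac{2D(\nu^\theta|\nu)}{\theta^2}=\frac{2}{\theta^2}\int_0^\theta t\,\Lambda''(t)\,dt<\frac54.
$$
The function $\Phi$ tends to $1$ at infinity and to the variance of $\nu$ at $0$. It exceeds this variance somewhere, because $\Lambda'''(0)\neq0$. So it attains its maximum $\Cexp$ at some $\theta\neq0$, which we now fix. There, $\Phi'(\theta)=0$ gives $\Lambda''(\theta)=\Cexp<5/4$. Hence $p_\theta\neq1/2$, and $\kappa:=\Lambda'''(\theta)\neq0$.

Let $\E^\theta$ denote expectation when the summands have law $\nu^\theta$, and let $U:=(S_n-n\Lambda'(\theta))/\sqrt n$. Then $\E^\theta U=0$, $\E^\theta U^2=\Cexp$ and $\sqrt n\,\E^\theta U^3=\kappa$, while $\E^\theta U^4$ and $\sqrt n\,\E^\theta U^5$ are bounded in $n$. Consider the test function
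$$
u(S_n):=e^{(\theta S_n-n\Lambda(\theta))/2}(1+tU^2),
$$
and put $N:=\E^\theta(1+tU^2)^2$. Discarding the nonnegative entropy of $(1+tU^2)^2$ under $\E^\theta$, we find
\begin{align*}
2\Ent(u^2)&\geq2\,\E^\theta\big[(1+tU^2)^2(\theta S_n-n\Lambda(\theta))\big]=n\Cexp\theta^2N+4t\theta\kappa+O(t^2),\\
4\,\E\,u'(S_n)^2&=\E^\theta\Big(\theta(1+tU^2)+\frac{4tU}{\sqrt n}\Big)^2=\theta^2N+O(t^2/n),
\end{align*}
uniformly in $n$. Fix a small $t$ with $t\theta\kappa>0$. Then $2\Ent(u^2)-4n\Cexp\,\E\,u'(S_n)^2$ is bounded below by a positive constant, and $\E\,u'(S_n)^2$ is bounded above. Thus $C_{LS}(S_n)\geq n\Cexp+c$ for some $c>0$ and all $n$.

\vskip1ex

\noindent$ii)$ For $\alpha\in(0,1)$, let $\nu$ have density
$$
\varphi(x):=\frac1{\mathcal Z}\exp\Big(-\frac\alpha2x^2-\frac{1-\alpha}{2}\lceil x\rceil^2\Big),\qquad x>0.
$$
We show that $\Cexp(\nu)$ is bounded uniformly in $\alpha$, that $C_{LS}(\nu)<\infty$, and that $C_{LS}(S_n)\geq n/\alpha^2$ for all $n$. Taking $\alpha$ small then proves the claim.

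Since $\mathcal Z\geq e^{-1/2}$, we have $\varphi(x)\leq e^{(1-x^2)/2}$. So the log-Laplace transform $\bar\Lambda\geq0$ of the centered measure satisfies $\bar\Lambda(\theta)\leq c_0\theta^2$, with $c_0$ independent of $\alpha$. By convexity, $D(\nu^\theta|\nu)\leq\bar\Lambda(2\theta)-2\bar\Lambda(\theta)\leq4c_0\theta^2$. Hence $\Cexp(\nu)\leq8c_0$.

By the criterion of Bobkov and G\"otze \cite{BG99}, $C_{LS}(\nu)$ is finite provided that
$$
\sup_{x>x_0}\ \nu([x,\infty))\log\frac1{\nu([x,\infty))}\int_{x_0}^x\frac{dy}{\varphi(y)}<\infty,
$$
where $x_0$ is the median, and that the mirrored condition holds on $(0,x_0)$. The latter is clear, since $\varphi$ is bounded below there. For the former, note that $\varphi(x)e^{\alpha x^2/2}$ is non-increasing. This gives
$$
\nu([x,\infty))\leq\frac{\varphi(x)}{\alpha x},\qquad\int_0^x\frac{dy}{\varphi(y)}\leq\frac{2}{\alpha x\varphi(x)},
$$
while the logarithm is $O(1+x^2)$.

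Finally, fix $n$, and let $m$ be a positive integer. Write $x=m+j-y$, with $j\geq1-m$ an integer and $y\in[0,1)$. Then
$$
\varphi(x)=\mathcal Z^{-1}e^{-m^2/2}\,e^{-m(j-y)-(1-\alpha)my}\,G(j,y),\qquad G(j,y):=e^{-\frac\alpha2(j-y)^2-\frac{1-\alpha}2j^2}.
$$
Suppose that $n$ such points sum to $nm-t$, with $t\in[1/3,2/3]$. Then $\sum y_i=t+\ell$, where $\ell:=\sum j_i$ must be nonnegative. The density of $S_n$ at $nm-t$ is therefore
$$
\mathcal Z^{-n}e^{-nm^2/2+\alpha mt}\sum_{j_1,\dots,j_n}e^{-(1-\alpha)m\ell}\int_{\{y\in[0,1)^n\,:\,\sum y_i=t+\ell\}}\ \prod_{i=1}^nG(j_i,y_i)\,dy_1\cdots dy_{n-1}.
$$
The sum is at most $(\sum_{j\in\mathbb Z}e^{-(1-\alpha)j^2/2})^n$. Its term with all $j_i=0$ is at least $e^{-n/2}t^{n-1}/(n-1)!$. So the density is comparable to $e^{-nm^2/2+\alpha mt}$, with constants independent of $m$ and $t$.

Take $u(nm-t):=\zeta(t)e^{-\alpha mt/2}$, where $\zeta$ is a fixed nonzero smooth function supported in $(1/3,2/3)$. As $m\to\infty$,
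$$
\frac{4\,\E\,u'(S_n)^2}{\E\,u(S_n)^2}\leq(\alpha m+O(1))^2,\qquad\frac{\Ent(u^2)}{\E\,u(S_n)^2}\geq\log\frac1{\mathbb P(u(S_n)\neq0)}\geq\frac{nm^2}{2}-O(m),
$$
where the middle inequality is Jensen's. Letting $m\to\infty$ gives $C_{LS}(S_n)\geq n/\alpha^2$.

\begin{thebibliography}{99}

\bibitem{AGS08} L. Ambrosio, N. Gigli and G. Savar\'e, \textit{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BGL14} D. Bakry, I. Gentil and M. Ledoux, \textit{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BGL01} S. G. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton--Jacobi equations. \textit{J. Math. Pures Appl.} 80 (2001), 669--696.

\bibitem{BG99} S. G. Bobkov and F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \textit{J. Funct. Anal.} 163 (1999), 1--28.

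\bibitem{BU} A. A. Borovkov and S. A. Utev, On an inequality and a related characterization of the normal distribution. \textit{Theory Probab. Appl.} 28 (1984), 219--228.

\bibitem{CCN21} H.-B. Chen, S. Chewi and J. Niles-Weed, Dimension-free log-Sobolev inequalities for mixture distributions. \textit{J. Funct. Anal.} 281 (2021), 109236.

\bibitem{CL90} L. H. Y. Chen and J. H. Lou, Asymptotic normality and convergence of eigenvalues. \textit{Stochastic Process. Appl.} 34 (1990), 197--220.

\bibitem{CS24} S. Chewi and A. J. Stromme, The ballistic limit of the log-Sobolev constant equals the Polyak--{\L}ojasiewicz constant. arXiv preprint, 2024.

\bibitem{Cou20} T. A. Courtade, Bounds on the Poincar\'e constant for convolution measures. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 566--579. arXiv:1807.00027.

\bibitem{CF24} T. A. Courtade and M. Fathi, Stability of the Poincar\'e--Korn inequality. arXiv preprint, May 2024.

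\bibitem{CFP19} T. A. Courtade, M. Fathi and A. Pananjady, Existence of Stein kernels under a spectral gap, and discrepancy bounds. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 777--790.

\bibitem{CW25} T. A. Courtade and E. Wang, Subadditivity of the log-Sobolev constant on convolutions. arXiv:2508.19648, 2025.

\bibitem{ES81} B. Efron and C. Stein, The jackknife estimate of variance. \textit{Ann. Statist.} 9 (1981), 586--596.

\bibitem{Han78} T. S. Han, Nonnegative entropy measures of multivariate symmetric correlations. \textit{Inform. and Control} 36 (1978), 133--156.

\bibitem{Hoe48} W. Hoeffding, A class of statistics with asymptotically normal distribution. \textit{Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{Joh04} O. Johnson, Convergence of the Poincar\'e constant. \textit{Theory Probab. Appl.} 48 (2004), 535--541. arXiv:math/0206227.

\bibitem{Leh13} J. Lehec, Representation formula for the entropy and functional inequalities. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 885--899.

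\bibitem{OV00} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \textit{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{Ut89} S. A. Utev, Probabilistic problems connected with an integro-differential inequality. \textit{Sibirsk. Mat. Zh.} 30 (1989), 182--186.

\bibitem{Ut92} S. A. Utev, An application of integrodifferential inequalities in probability theory. \textit{Siberian Adv. Math.} 2 (1992), 164--199.

\end{thebibliography}

\end{document}
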